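# Coherence and completeness for 2-categorical fixpoint operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a 2-category, the identities satisfied by a fixpoint operator become isomorphisms, and one needs to know which diagrams of these isomorphisms commute. Galal axiomatized such operators without parameters and raised the question of completeness.

We add parameters and compute the free 2-category with a uniform pseudo-Conway operator. Up to biequivalence, its 1-cells are regular trees and its 2-cells are regular labellings in which every undefined leaf carries a positive rational number. Coherence thus fails by exactly one automorphism of the undefined element for each prime. No finite set of identities removes these automorphisms. One rigidity axiom does, and it yields a complete axiomatization for initial algebras and for polynomial functors. We deduce a strictification theorem. Finally, we show that in the cartesian closed setting no recursively enumerable axiomatization is complete.

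## Introduction

A recursive definition can be rearranged in many ways without changing its meaning. One may unfold it, solve mutually recursive equations one at a time, or merge equations that behave alike. For first-order definitions, the theory of iteration says exactly which rearrangements are valid. Two definitions agree in all models when they unfold to the same tree, and the Conway identities together with uniformity suffice to prove it [2], [3].

For recursive data types these equalities are only isomorphisms. Two ways of rearranging one definition into another then give two conversion functions, and it matters whether they agree. Galal [1] introduced pseudo-fixpoint operators on 2-categories to study such questions. That paper asks how to ensure that no coherence equation is missing, and it names parameters, traces and cartesian closure among the next steps.

One would expect every diagram of structural isomorphisms to commute, as in a monoidal category. This turns out to be false. Write $\bot$ for the solution of $x=x$, and consider the system

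$$x_1=x_2,\quad x_2=x_3,\quad\dots,\quad x_d=x_1 .$$

We can reduce it to $x=x$ by eliminating the unknowns one after another, or by merging them all using uniformity. The two resulting isomorphisms differ by an automorphism $\omega_d$ of $\bot$. It can be nontrivial even when the Conway identities hold strictly and all the axioms of [1] are satisfied.

We prove that this is the only obstruction.

1. **Coherence.** Seven axioms define uniform pseudo-Conway operators. They force $\omega_{de}=\omega_d\circ\omega_e$, and a formal diagram commutes in every model exactly when its two sides give the same labelled regular tree (Theorem II.8).
2. **Completeness.** With the further axiom that $\bot$ has no nontrivial automorphism, they prove exactly the formal equations valid for initial algebras. The cells $\omega_d$ cannot be removed by finitely many such equations (Theorems V.2 and V.3).
3. **Strictification.** Every model is biequivalent to one in which the Conway identities hold strictly, and which is therefore traced (Theorem IV.2).
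4. **Cartesian closure.** Once fixpoints at $A\Rightarrow A$ are allowed, the valid equations between 2-cells are not recursively enumerable (Theorem V.4).

### Related works

Our reduction of terms to finite graphs follows the normal form arguments of the one-dimensional theory [3]. Ésik and Labella showed that initial algebras satisfy the iteration identities up to isomorphism [5], and Kavanagh studied the Conway identities 2-categorically [6]. The closest earlier result is the description of free iteration 2-theories by Bloom, Ésik, Labella and Manes [4]. There the identities hold strictly, so the coherence of the structural isomorphisms is not at issue.

Iteration theories are known to have no finite equational basis [7]. Our Theorem V.3 concerns equations between 2-cells and holds in the presence of uniformity. The idea that coverings of cycles contribute the group $\mathbb Q_{>0}$ is familiar from the epicyclic category [8]. Glueing, which concludes our proof, is a standard route to coherence; see for instance [9].

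Equality of trees generated by first-order recursion schemes is decidable [10], [11], and Xiao and Sun recently proved it undecidable at order four [12]. Theorem V.4 does not use their result. It shows that for 2-cells undecidability begins at order one.

### Plan of the paper

- Section I recalls the one-dimensional theory.
- Section II gives the axioms, constructs the model of labelled trees and states the main theorem.
- Section III proves it.
- Section IV treats dinaturality, strictification and traces.
- Section V determines the equations of concrete models.

Proofs omitted from the text are given in the appendix.

## I. Conway operators for 1-categories

Let $\mathbb D$ be a category with finite products. A *system* is a morphism $f:P\times A\to A$, with parameter in $P$ and unknown in $A$. Fix an identity-on-objects functor $J:\mathbb C\to\mathbb D$ preserving finite products. We call the morphisms of $\mathbb C$ *strict* and omit $J$ from the notation.

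The strict maps include the *structural* ones, built from projections and pairing. Between products indexed by finite sets, these are the reindexings $\rho^*$ along functions $\rho$.

**Definition I.1.** A *uniform Conway operator* assigns $f^\dagger:P\to A$ to each system, so that

- $f^\dagger=f\langle 1,f^\dagger\rangle$;
- $sf=g(h\times s)$ with $s$ strict implies $sf^\dagger=g^\dagger h$;
- (Bekić) for $\langle f,g\rangle:P\times A\times B\to A\times B$ and $k=f\langle 1,g^\dagger\rangle$, we have $\langle f,g\rangle^\dagger=\langle k^\dagger,g^\dagger\langle 1,k^\dagger\rangle\rangle$.

If $s$ is restricted to permutations of factors, this is one of the usual presentations of Conway operators [3].

A *tree* over a many-sorted signature is a finite or infinite well-sorted term whose leaves may also be variables or a constant $\bot$. It is *regular* if it has finitely many distinct subtrees. Tuples of regular trees compose by substitution. A *cycle* of a system of trees is a set of $d\geq1$ unknowns whose equations are $x_1=x_2,\dots,x_d=x_1$.

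**Lemma I.2** ([3], [10])**.** *Choose a tree for each cycle of a finite system of trees. Exactly one solution takes the chosen values on the cycles. It is regular if the system and the chosen trees are.*

Choosing $\bot$ for every cycle defines $f^\dagger$. The following is the result we wish to lift to dimension two.

**Theorem I.3** ([2], [3])**.** *Two terms are equal for all uniform Conway operators if and only if they are equal for least fixpoints in pointed cpos, if and only if they unfold to the same regular tree.*

## II. Bidimensional Conway operators

Let $\mathscr D$ be a 2-category with strict finite products. As in [1], we keep only its invertible 2-cells. Let $J:\mathscr C\to\mathscr D$ be an identity-on-objects 2-functor strictly preserving products.

We write $\circ$ for vertical composition. Horizontal composition is written by juxtaposition or by substitution for a variable, as in $f(x,\lambda)$. Parameters are often suppressed.

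**Definition II.1.** A *morphism of systems* from $f:P\times A\to A$ to $g:Q\times B\to B$ is a triple $m=(h,s,\gamma)$ with $h:P\to Q$ arbitrary, $s:A\to B$ strict, and $\gamma:sf\Rightarrow g(h\times s)$. Morphisms compose by pasting.

A *solution* of $f$ is a 1-cell $a:P\to A$ with a 2-cell $\xi:a\Rightarrow f\langle1,a\rangle$. A morphism of solutions is a 2-cell $\varphi:a\Rightarrow a'$ with $\xi'\circ\varphi=f\langle1,\varphi\rangle\circ\xi$.

**Definition II.2.** A *uniform parametrized pseudo-fixpoint operator* assigns a solution $(f^\dagger,\mathbf{fix}_f)$ to each system and a 2-cell $\mathbf{unif}_m:sf^\dagger\Rightarrow g^\dagger h$ to each morphism, subject to three axioms.

**(U1)** $\mathbf{unif}_{\mathrm{id}}=\mathrm{id}$ and $\mathbf{unif}_{m'm}=(\mathbf{unif}_{m'}h)\circ(s'\,\mathbf{unif}_m)$.

**(U2)** Let $m,m':f\to g$. If $\theta:h\Rightarrow h'$ in $\mathscr D$ and $\tau:s\Rightarrow s'$ in $\mathscr C$ satisfy $g(\theta\times\tau)\circ\gamma=\gamma'\circ\tau f$, then
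$$g^\dagger\theta\circ\mathbf{unif}_m=\mathbf{unif}_{m'}\circ\tau f^\dagger .$$

**(U3)** $(\mathbf{fix}_g\,h)\circ\mathbf{unif}_m=g\langle h,\mathbf{unif}_m\rangle\circ\gamma\langle1,f^\dagger\rangle\circ(s\,\mathbf{fix}_f)$.

For $P=Q=\mathbf 1$ this gives a uniform pseudo-fixpoint operator in the sense of [1]. Two special cases of $\mathbf{unif}$ have their own names:

- a 2-cell $\alpha:f\Rightarrow g$ gives $\alpha^\dagger=\mathbf{unif}_{(1,1,\alpha)}$;
- the *instance* $f(h\times1)$ of $f$ along $h$ comes with $\mathbf{par}_h=\mathbf{unif}_{(h,1,\mathrm{id})}:(f(h\times1))^\dagger\Rightarrow f^\dagger h$.

The canonical isomorphisms that reorder or rebracket a product are strict, and (U1) transports solutions along them functorially. We leave them implicit and treat a system as a finite set of equations in named unknowns.

Now consider a system $x=f(x,y)$, $y=g(x,y)$, and put $k(x)=f(x,g^\dagger(x))$. A *Bekić cell* is a 2-cell

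$$\mathbf{bek}_{f,g}:\langle f,g\rangle^\dagger\Rightarrow\langle k^\dagger,g^\dagger(k^\dagger)\rangle .$$

We say that it *eliminates* $y$. More generally, call any 2-cell $\lambda:g^\dagger\Rightarrow v$ a *resolution* of $g$. Put $k_v(x)=f(x,v(x))$ and $a=(f(x,\lambda))^\dagger:k^\dagger\Rightarrow k_v^\dagger$. *Eliminating $y$ by $\lambda$* is the 2-cell

$$\mathbf{bek}[\lambda]=\langle a,\lambda(a)\rangle\circ\mathbf{bek}_{f,g}:\langle f,g\rangle^\dagger\Rightarrow\langle k_v^\dagger,v(k_v^\dagger)\rangle .$$

We call $k_v$ the *remaining system*. A resolution $\lambda$ induces a resolution $(\lambda h)\circ\mathbf{par}_h$ of each instance of $g$, which we call an instance of $\lambda$.

**Definition II.3.** A *uniform pseudo-Conway operator* is an operator as in Definition II.2, with Bekić cells satisfying four axioms.

**(B1)** *Naturality.* A morphism $m=(h,s\times t,\langle\gamma,\delta\rangle):\langle f,g\rangle\to\langle f',g'\rangle$ induces morphisms
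$$n=(h\times s,t,\delta):g\to g',\qquad \bar m=\big(h,\ s,\ f'(hp,sx,\mathbf{unif}_n)\circ\gamma(p,x,g^\dagger)\big):k\to k' .$$
We require
$$(\mathbf{bek}_{f',g'}h)\circ\mathbf{unif}_m=\big\langle\mathbf{unif}_{\bar m},\ g'^\dagger(hp,\mathbf{unif}_{\bar m})\circ\mathbf{unif}_n(p,k^\dagger)\big\rangle\circ\big((s\times t)\,\mathbf{bek}_{f,g}\big).$$

**(B2)** *Coherence with $\mathbf{fix}$.* The cell $\mathbf{bek}_{f,g}$ is a morphism of solutions, where its target carries $\langle\mathbf{fix}_k,\mathbf{fix}_g(k^\dagger)\rangle$.

**(B3)** *Associativity.* In a system $\langle f,g,l\rangle$ with unknowns $x,y,z$, eliminating $z$ and then $y$ equals eliminating $(y,z)$ by the resolution $\mathbf{bek}_{g,l}$.

**(B4)** *Exchange.* In a system $y=g(y)$, $z=l(y,z)$, the elimination of $z$ equals the composite
$$\langle g,l\rangle^\dagger\Rightarrow\langle g^\dagger,(l(g^\dagger,-))^\dagger\rangle\Rightarrow\langle g^\dagger,l^\dagger(g^\dagger)\rangle ,$$
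which eliminates $y$ by $\mathbf{par}$ and then applies $\mathbf{par}$ to the remaining system.

We call $(\mathscr D,J)$ with such an operator a *model*. The next observation makes the axioms easy to check.

**Lemma II.4.** *Assume (U3) and (B2). Then $\mathbf{bek}[\lambda]$ is a morphism of solutions, where its target carries $\langle\mathbf{fix}_{k_v},\xi(k_v^\dagger)\rangle$ and $\xi$ is $\mathbf{fix}_g$ transported along $\lambda$. In each of the other five axioms, both sides are morphisms between the same two solutions.*

**Definition II.5.** A *signature* $\Sigma$ consists of a set of sorts and, for each arity $(A_1,\dots,A_n;B)$, a groupoid of symbols. An *interpretation* in a model sends sorts to objects and maps each of these groupoids functorially to the corresponding hom-groupoid.

The notion of model is essentially algebraic, so there is a free model $\mathscr F(\Sigma)$. Its objects are the formal products of sorts and its strict maps are the structural ones. We call its cells *formal*. Every interpretation extends uniquely to a *strict morphism* out of $\mathscr F(\Sigma)$, that is, a 2-functor preserving all the structure exactly.

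Thus a formal 2-cell is built from the operator, with uniformity along structural maps, and from variables $\alpha:\sigma\Rightarrow\sigma'$ between variables for 1-cells.

**Definition II.6.** The 2-category $\mathscr R(\Sigma)$ has the same objects and strict maps as $\mathscr F(\Sigma)$. Its 1-cells are tuples of regular trees. Its 2-cells are tuples of regular *labelled trees*, in which each symbol is replaced by an arrow of $\Sigma$ and each leaf $\bot$ carries an element of $\mathbb Q_{>0}$.

Sources, targets and vertical composites are computed node by node, with rationals multiplied. Horizontal composition is substitution. We define $f^\dagger$ as in Section I, and take $\mathbf{fix}$ and $\mathbf{bek}$ to be identities.

To define $\mathbf{unif}$, let $m=(h,\rho^*,\gamma):f\to g$. Each unknown of $f$ occurring in $\gamma$ sits at the position of an unknown $y$ in $g$. Renaming it $y$ gives a system $\tilde\gamma$ of labelled trees with the same unknowns and cycles as $g$. The function $\rho$ maps each cycle $C$ of $g$ onto a cycle of $f$. We let $\mathbf{unif}_m$ be the solution of $\tilde\gamma$ whose value on $C$ is $\bot$ labelled by the *degree* $|C|/|\rho C|$.

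**Proposition II.7.** *$\mathscr R(\Sigma)$ is a model.*

We can now state the main theorem.

**Theorem II.8.** *For every signature $\Sigma$, the canonical strict morphism $\mathscr F(\Sigma)\to\mathscr R(\Sigma)$ is surjective on 1-cells and bijective on the 2-cells between any two 1-cells. In particular, it is a biequivalence.*

For example, the formal automorphisms of $\bot$ form the group $\mathbb Q_{>0}$. If $\Sigma$ is discrete, every formal diagram whose underlying trees contain no $\bot$ commutes. Equality of formal 2-cells is decidable whenever $\Sigma$ is given effectively with decidable equality, since their trees can be computed as finite graphs and compared.

## III. The coherence theorem for 2-categories

We fix a model $\mathscr D$ and an interpretation of $\Sigma$ in it. We will construct a value in $\mathscr D$ for each labelled tree, and show that it determines the value of every formal 2-cell having that tree.

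### A. Eliminating unknowns

**Lemma III.1.**

1. *$\mathbf{bek}$ is an identity when either block of unknowns is empty.*
2. *If $f$ does not mention $y$, the first component of $\mathbf{bek}[\lambda]$ is $\mathbf{unif}$ for the projection onto $f$. If $g$ does not mention $x$, the second component of $\mathbf{bek}[\mathbf{par}]$ is $\mathbf{unif}$ for the projection onto $g$.*
3. *(B1) holds for $\mathbf{bek}[\lambda]$ and $\mathbf{bek}[\lambda']$, with $\mathbf{unif}_n$ transported along $\lambda$ and $\lambda'$. In particular, elimination commutes with taking instances, up to $\mathbf{par}$ for the given and the remaining system.*
4. *In $\langle f,g,l\rangle$, eliminating $z$ by $\lambda$ and then $y$ by $\mu$ equals eliminating $(y,z)$ by the resolution of $\langle g,l\rangle$ that these two steps provide.*
5. *If $g$ does not mention $z$, then eliminating $y$ and $z$ by instances of two given resolutions gives the same 2-cell in either order.*

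### B. The automorphisms of the undefined element

Let $\bot_A:\mathbf 1\to A$ be the solution of $x=x$. An *atom* is a variable or $\bot$, and a *link* is an equation $y=v$ with $v$ an atom. A link has a standard resolution: $\mathbf{fix}$, with target $v$, if $v\neq y$, and $\mathbf{par}$, with target $\bot$, if $v=y$.

Eliminating a link substitutes an atom for its unknown, so the other links remain links. For a system $g$ consisting of links, we therefore obtain a resolution $\lambda_g:g^\dagger\Rightarrow\hat g$ by eliminating them in turn. Here $\hat g_y$ is the parameter reached by following the links from $y$, or $\bot$ if there is none.

**Lemma III.2.** *The 2-cell obtained by eliminating a set of links does not depend on their order. Moreover, $\lambda_g$ transports $\mathbf{fix}_g$ to the identity of $\hat g=g(\hat g)$.*

Consider a morphism $m=(1,\rho^*,\gamma):g\to g'$ of systems of links, where $\rho$ sends the equations of $g'$ to those of $g$, and $\gamma$ is an identity except at equations $y=\bot$. Put

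$$D(m)=\lambda_{g'}\circ\mathbf{unif}_m\circ(\rho^*\lambda_g)^{-1}.$$

By (U3) and Lemma III.2,

$$D(m)=g'(D(m))\circ\gamma. \tag{1}$$

For the diagonal from $x=x$ to the cycle of length $d$, all components of $D(m)$ are therefore equal. We define $\omega_d:\bot_A\Rightarrow\bot_A$ to be their common value.

**Lemma III.3.** *Follow the links of $g'$ from $y$. Then $D(m)_y$ is*

- *the identity, if they reach a parameter;*
- *$\gamma_{y'}$, if they reach an equation $y'=\bot$;*
- *$\omega_{|C|/|\rho C|}$, if they enter a cycle $C$.*

*Furthermore, $\omega_{de}=\omega_d\circ\omega_e$.*

Hence $\omega$ extends to a homomorphism $\mathbb Q_{>0}\to\mathrm{Aut}(\bot_A)$. We call a model *normal* if this homomorphism is trivial for every $A$.

### C. Graphs

A *graph* is a system whose equations are links or have the form $x=\sigma(v_1,\dots,v_n)$, with $\sigma$ a symbol and each $v_i$ an atom. It is *reduced* if it has no links. A graph $e$ can be read both in $\mathscr D$ and in $\mathscr R(\Sigma)$. We write $e^\dagger$ for its solution in the former and $e^\infty$ for its solution in the latter.

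A *relabelling* puts an arrow of $\Sigma$ on each occurrence of a symbol and a rational $q$ on each occurrence of $\bot$. It denotes a 2-cell of $\mathscr D$, with $q$ read as $\omega_q$. A *graph morphism* is a morphism $(1,\rho^*,\gamma)$ with $\gamma$ a relabelling, and a *homomorphism* is one with trivial labels. Every graph morphism is a homomorphism followed by a relabelling.

Let $S$ be a finite set of non-atomic regular trees, closed under non-atomic subtrees. It is the set of unknowns of a reduced graph $e_S$, which defines each tree by its root symbol and its immediate subtrees.

For a non-atomic tree $T$, let $S(T)$ be the least such set containing $T$, and let $[\![T]\!]$ be the $T$-component of $e_{S(T)}^\dagger$. An atom denotes itself, and tuples are treated componentwise. We define $\kappa_e:e^\dagger\Rightarrow[\![e^\infty]\!]$ in three steps.

- For $e_S$, use the cells $\mathbf{unif}$ given by the inclusions $S(T)\subseteq S$.
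- For reduced $e$, unfolding is a function $\rho$ from its unknowns into some $S$. It gives a homomorphism $m:e_S\to e$, and we put $\kappa_e=\rho^*\kappa_{e_S}\circ\mathbf{unif}_m^{-1}$.
- For general $e$, first eliminate all links.

A non-atomic labelled tree $\Phi:T\Rightarrow T'$ is the unfolding, at some unknown $x$, of a relabelling $\varepsilon:e\Rightarrow e'$ of reduced graphs. We put

$$[\![\Phi]\!]=(\kappa_{e'}\circ\varepsilon^\dagger\circ\kappa_e^{-1})_x .$$

On atoms, we use identities and the cells $\omega_q$.

**Lemma III.4.** *These definitions are independent of the choices made, and $[\![-]\!]$ preserves identities and vertical composition.*

All these constructions can also be performed in $\mathscr R(\Sigma)$. There, eliminations and the cells $\kappa_e$ are identities, $\omega_q$ is the label $q$, and $[\![-]\!]$ is the identity.

### D. Glueing

A *glued 1-cell* is a triple $(t,T,\nu)$ with $t$ in $\mathscr D$, $T$ in $\mathscr R(\Sigma)$ and $\nu:t\Rightarrow[\![T]\!]$. Given two of them, we say that $\varphi:t\Rightarrow t'$ *lies over* $\Phi:T\Rightarrow T'$ if

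$$\nu'\circ\varphi=[\![\Phi]\!]\circ\nu .$$

Exactly one 2-cell lies over each $\Phi$.

A *rooted graph* $G=(e,r)$ is a graph with a tuple $r$ of atoms. It determines the glued 1-cell

$$|G|=\big(r\langle1,e^\dagger\rangle,\ r\langle1,e^\infty\rangle,\ r\langle1,\kappa_e\rangle\big).$$

Every glued 1-cell $t$ has a *presentation*, meaning a 2-cell $t\Rightarrow|G|$ over an identity. We use two kinds of *moves* between rooted graphs:

- eliminating a link;
- a graph morphism $m=(1,\rho^*,\gamma):e\to e'$ together with a relabelling $\eta:r\Rightarrow r'(1\times\rho^*)$, which gives the 2-cell $r'(\mathbf{unif}_m)\circ\eta$.

Each move has a value in $\mathscr D$ and a value in $\mathscr R(\Sigma)$.

**Proposition III.5.**

1. *The value of a move in $\mathscr D$ lies over its value in $\mathscr R(\Sigma)$.*
2. *Every 2-cell between the trees of two rooted graphs is the value of a zigzag of moves between them.*
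3. *The component of $\mathbf{fix}_e$ at a link lies over an identity.*

We next define composition and fixpoints for rooted graphs. Given $G=(e,r)$ from $Q$ to $B$ and $G'=(e',r')$ from $P$ to $Q$, put

$$GG'=\big(\langle e',e(r'\times1)\rangle,\ r(r'\times1)\big).$$

Eliminating the unknowns of $e$ by $\mathbf{par}$ gives a 2-cell $j:|GG'|\Rightarrow|G|\,|G'|$ in $\mathscr D$.

Given $G=(e,r)$ from $P\times A$ to $A$, turn the parameters in $A$ into unknowns defined by the links $r$:

$$G^\dagger=(\langle r,e\rangle,\pi_A).$$

Eliminating the unknowns of $e$ gives $j:|G^\dagger|\Rightarrow|G|^\dagger$.

To compose glued 1-cells, or to take a fixpoint, we choose presentations and transport the glueing along $j$. For example, a presentation $i:t\Rightarrow|G|$ gives the presentation $j^{-1}\circ i^\dagger$ of $t^\dagger$.

**Proposition III.6.** *These operations do not depend on the presentations. Glued 1-cells, together with the pairs $(\varphi,\Phi)$ such that $\varphi$ lies over $\Phi$, form a 2-category $\mathscr E$ with finite products.*

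**Proposition III.7.** *For systems and morphisms of systems in $\mathscr E$, with structural strict maps, the cells $\mathbf{unif}$, $\mathbf{fix}$ and $\mathbf{bek}$ of $\mathscr D$ lie over those of $\mathscr R(\Sigma)$.*

*Proof of Theorem II.8.* The axioms hold componentwise in $\mathscr E$. So $\mathscr E$ is a model, and its projections to $\mathscr D$ and $\mathscr R(\Sigma)$ are strict morphisms.

Glue each symbol $\sigma$ to the tree $\sigma(p_1,\dots,p_n)$ by $\mathbf{fix}^{-1}$. By (U3), this is an interpretation of $\Sigma$, so it extends to $\mathscr F(\Sigma)\to\mathscr E$. Therefore the value in $\mathscr D$ of a formal 2-cell $t\Rightarrow t'$ with tree $\Phi$ is

$$\nu_{t'}^{-1}\circ[\![\Phi]\!]\circ\nu_t, \tag{2}$$

where $\nu_t$ depends only on the formal 1-cell $t$.

Take $\mathscr D=\mathscr F(\Sigma)$. Then (2) shows that parallel formal 2-cells with the same tree are equal. The morphism to $\mathscr R(\Sigma)$ preserves our constructions, so it sends $[\![T]\!]$ to $T$ and $[\![\Phi]\!]$ to $\Phi$. This gives surjectivity on 1-cells. It also shows that the image of (2) is $\Phi$ composed with two fixed automorphisms. As $\Phi$ varies, we obtain every 2-cell between the trees of $t$ and $t'$. ∎

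**Corollary III.8.** *If corresponding labels in the trees of two parallel formal 2-cells have equal values in $\mathscr D$, then so do the 2-cells.*

*Proof.* Present both labelled trees on one reduced graph. The two relabellings denote the same 2-cell of $\mathscr D$, so (2) applies. ∎

## IV. Dinaturality and traces

For $f:A\to B$ and $g:B\to A$, consider the system $x=g(y)$, $y=f(x)$. Eliminating $x$ by $\mathbf{fix}$ identifies the $y$-component of its solution with $(fg)^\dagger$. Eliminating $y$ by $\mathbf{fix}$ identifies it with $f(gf)^\dagger$. Let $\mathbf{dinat}^f_g$ be the resulting comparison.

**Proposition IV.1.** *With these cells, every model has a uniform pseudo-dinatural fixpoint operator in the sense of [1].*

*Proof.* The pseudo-dinaturality axioms and the coherence with $\mathbf{fix}$ are equations between formal 2-cells, so it suffices to check them in $\mathscr R(\Sigma)$. There $\mathbf{dinat}$ and $\mathbf{fix}$ are identities, and both sides of the 2-naturality axiom for $\alpha:f\Rightarrow f'$ are the labelled tree $\alpha g\alpha g\cdots$.

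The two squares in the coherence with $\mathbf{unif}$ form a morphism between two systems of the above shape. Apply Lemma III.1(3) to both eliminations. By (U3), the transported cell $\mathbf{unif}_n$ is in each case the given square. Comparing the $y$-components yields the axiom. ∎

**Theorem IV.2.** *For every model $\mathscr D$ there are strict morphisms $\mathscr D\leftarrow\hat{\mathscr D}\to\mathscr D^s$, both biequivalences, with the following properties. The strict maps of $\hat{\mathscr D}$ and $\mathscr D^s$ are the structural ones, the 1-cells of $\mathscr D^s$ are tuples of regular trees, and its cells $\mathbf{fix}$, $\mathbf{bek}$ and $\mathbf{par}$ are identities.*

*Moreover, $\mathscr D$ is normal if and only if every cell $\mathbf{unif}_{(h,s,\mathrm{id})}$ of $\mathscr D^s$ is an identity.*

*Proof.* Let $\Sigma$ be the discrete signature whose sorts are the objects of $\mathscr D$ and whose symbols are its 1-cells $A_1\times\dots\times A_n\to B$. Give $\hat{\mathscr D}$ the objects and 1-cells of $\mathscr F(\Sigma)$, and as 2-cells those between their values in $\mathscr D$.

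When $t$ and $t'$ have the same tree, Theorem II.8 gives a unique formal 2-cell $t\Rightarrow t'$ whose tree is an identity. Call its value *canonical*. Canonical cells are closed under both compositions, inverses, pairing and $(-)^\dagger$.

Define $\mathscr D^s$ by identifying 1-cells along canonical cells. The operator descends to $\mathscr D^s$, because its cells are natural by (U1)–(U3) and (B1). Both 2-functors are surjective on objects and on the 1-cells of each hom-category, and locally fully faithful. The cells $\mathbf{fix}$, $\mathbf{bek}$ and $\mathbf{par}$ are canonical, so they become identities.

If $\gamma$ is canonical, the tree of $\mathbf{unif}_{(h,s,\gamma)}$ has nontrivial labels only at $\bot$. When $\mathscr D$ is normal, this cell is canonical by Corollary III.8. Conversely, if all such cells are identities in $\mathscr D^s$, then so is every $\omega_d$, and both 2-functors preserve and reflect this property. ∎

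Permutations have degree one, so their uniformity cells are always identities in $\mathscr D^s$. The Conway identities therefore hold strictly there, on 1-cells and, by naturality, on 2-cells. Conway operators correspond to traces on cartesian categories by the theorem of Hasegawa and Hyland [13]. Hence every model is biequivalent to a 2-category with a trace whose axioms hold strictly in both dimensions.

## V. Examples

### A. Categorical domain theory

Let $\mathbf{Cat}_\omega$ consist of categories with an initial object and colimits of $\omega$-chains, functors preserving these colimits, and natural isomorphisms. We choose universes so that $\mathbf{Set}$ is an object. The strict functors are those that also preserve initial objects.

**Proposition V.1.** *Initial algebras make $\mathbf{Cat}_\omega$ a model, and this model satisfies*

**(N)** *every 2-cell $\bot_A\Rightarrow\bot_A$ is an identity.*

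*Proof.* Let $f^\dagger(p)$ be the initial algebra of $f(p,-)$, computed as the colimit of the initial chain. A morphism $(h,s,\gamma)$ carries this chain to one isomorphic to the initial chain of $g(hp,-)$, so $sf^\dagger(p)$ is an initial algebra. By Bekić's lemma for functors [5], [14], the solution $\langle k^\dagger,g^\dagger(k^\dagger)\rangle$ is an initial $\langle f,g\rangle$-algebra.

Define $\mathbf{unif}$ and $\mathbf{bek}$ as the unique isomorphisms of algebras. This gives (U3) and (B2), and the other axioms follow from Lemma II.4 and initiality. Finally, $\bot_A$ is an initial object. ∎

**Theorem V.2.** *For parallel formal 2-cells $\varphi$ and $\psi$, the following are equivalent:*

1. *their trees agree away from the leaves $\bot$;*
2. *$\varphi=\psi$ holds in every normal model;*
3. *$\varphi=\psi$ follows from (U1)–(U3), (B1)–(B4) and (N);*
4. *$\varphi=\psi$ holds under every interpretation in $\mathbf{Cat}_\omega$.*

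*In particular, every formal diagram over a discrete signature commutes in every normal model.*

*Proof.* Corollary III.8 gives $1\Rightarrow2$. Axiom (N) implies normality, so $2\Rightarrow3$. Proposition V.1 gives $3\Rightarrow4$.

For $4\Rightarrow1$, interpret each sort as $\mathbf{Set}$ and each symbol as
$$\sigma(X_1,\dots,X_n)=M(\sigma)+X_1+\dots+X_n,$$
where $M(\sigma)$ is the set of arrows of $\Sigma$ with target $\sigma$. Arrows act faithfully on these sets by composition.

Present the two trees by relabellings $\varepsilon,\varepsilon':e\Rightarrow e'$ of reduced graphs. By (2), the cells $\varepsilon^\dagger$ and $\varepsilon'^\dagger$ agree at the roots. By (U3), conjugating $\varepsilon^\dagger_x$ by $\mathbf{fix}$ gives the coproduct of the action of the label at $x$ with the components at the successors of $x$. Agreement at $x$ therefore implies agreement of the labels at $x$ and agreement at its successors. Induction on depth concludes the proof. ∎

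Axiom (N) quantifies over 2-cells with a prescribed boundary. This feature cannot be avoided by using formal equations instead.

**Theorem V.3.** *For every finite set of equations between formal 2-cells that are valid in $\mathbf{Cat}_\omega$, some model satisfies them under every interpretation and is not normal.*

*Proof.* By Theorem V.2, the two sides of each equation differ only at leaves $\bot$. By regularity, only finitely many ratios of corresponding labels occur. Let $H\leq\mathbb Q_{>0}$ be the subgroup they generate.

Take the model of Definition II.6 with one sort and no symbols, and reduce its labels modulo $H$. On any object of this model, each component of $\omega_q$ is the class of $q$. The equations hold by Corollary III.8. Since $H$ is finitely generated, it omits some prime $p$, and then $\omega_p\neq\mathrm{id}$. ∎

### B. Polynomial functors

Polynomial functors between finite powers of $\mathbf{Set}$ are closed under parametrized initial algebras and final coalgebras [15]. Structural maps preserve limits and colimits, and hence the initial and final chains. The proof of Proposition V.1 and its dual thus give two models, one using W-types and one using M-types.

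Both satisfy (N), since $\bot$ is respectively initial and terminal. The functors used in the proof of Theorem V.2 are polynomial, so that theorem holds with either model in place of $\mathbf{Cat}_\omega$. In particular, W-types and M-types satisfy the same formal equations.

### C. Cartesian closed structure

The 2-category $\mathbf{Cat}_\omega$ is cartesian closed. Its exponential $A\Rightarrow B$ is the category of functors preserving colimits of $\omega$-chains, with all natural transformations. Evaluation at a fixed object is strict.

Extend the formal 2-cells by the closed structure and by uniformity along evaluation maps.

**Theorem V.4.** *Validity in $\mathbf{Cat}_\omega$ of equations between these 2-cells is $\Pi^0_1$-hard, even if fixpoints are taken only at $A$ and $A\Rightarrow A$, without parameters. Hence no recursively enumerable proof system is sound and complete for them.*

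We reduce from the modified Post correspondence problem, read from right to left [16]. An instance is a list $(u_0,v_0),\dots,(u_N,v_N)$ of pairs of binary words. A *match* is a possibly empty sequence of indices in $\{1,\dots,N\}$ such that

$$u_{i_k}\cdots u_{i_1}u_0=v_{i_k}\cdots v_{i_1}v_0 .$$

The existence of a match is $\Sigma^0_1$-complete.

Take a constant $c$ with two automorphism variables $\alpha,\beta$, a ternary symbol $a$, and a symbol $b$ of arity $N+1$. Let $d$ be the solution of $x=a(c,x,x)$, and put

$$L_0(x)=a(c,x,d),\qquad L_1(x)=a(c,d,x),\qquad L_{vw}=L_vL_w .$$

Composing copies of $\mathbf{fix}^{-1}$ gives $\theta_w:L_w(d)\Rightarrow d$. Binary words then act on the group $\mathrm{Aut}(d)$ by the endomorphisms

$$w\cdot\varphi=\theta_w\circ L_w(\varphi)\circ\theta_w^{-1}.$$

Define $\alpha_w=w\cdot(\mathbf{fix}^{-1}\circ a(\alpha,d,d)\circ\mathbf{fix})$, and $\beta_w$ likewise. Informally, $\alpha_w$ applies $\alpha$ at address $w$ of the tree $d$.

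Now consider the following systems on $A\Rightarrow A$ and on $A$:

$$H_u(F)=\lambda x.\,b\big(x,F(L_{u_1}x),\dots,F(L_{u_N}x)\big),\qquad K(z)=b(d,z,\dots,z).$$

Evaluation at $d$, with the square $b(d,F\theta_{u_1},\dots,F\theta_{u_N})$, is a morphism $H_u\to K$. Its cell $\mathbf{unif}:H_u^\dagger(d)\Rightarrow K^\dagger$ lets us define

$$U(\varphi)=\mathbf{unif}\circ H_u^\dagger(\varphi)\circ\mathbf{unif}^{-1}\in\mathrm{Aut}(K^\dagger)\qquad(\varphi\in\mathrm{Aut}(d)).$$

Define $V$ in the same way from the words $v_i$. Theorem V.4 follows from the next statement.

**Proposition V.5.** *The cells $U(\alpha_{u_0})$ and $V(\beta_{v_0})$ commute under every interpretation in $\mathbf{Cat}_\omega$ if and only if the instance has no match.*

## Conclusion

For first-order recursion, the equations between formal 2-cells are decided by regular trees, and eight axioms capture exactly those of the standard models. The only obstruction to coherence is a homomorphism $\mathbb Q_{>0}\to\mathrm{Aut}(\bot)$. With one function type, a complete effective list of axioms no longer exists.

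Our positive results concern strict 2-categories with invertible 2-cells. The formal cells contain neither variables for strict maps nor variables for 2-cells between compound terms. We have also not determined the free operator without uniformity, which is the natural next question for traced bicategories.

## Appendix

### A. Proofs of Section II

*Proof of Lemma II.4.* A morphism $m:f\to g$ sends a solution $(a,\xi)$ of $f$ to the solution $(sa,\gamma\langle1,a\rangle\circ s\xi)$ of $g(h\times1)$. This operation is functorial and respects pasting. Axiom (U3) says that $\mathbf{unif}_m$ is a morphism from the image of $f^\dagger$ to $g^\dagger h$. The claim for (U1) follows, and so does the claim for (U2) by interchange.

The cell $\langle a,\lambda(a)\rangle$ in the definition of $\mathbf{bek}[\lambda]$ is a morphism of solutions. In the first component this is (U3) for $f(x,\lambda)$, and in the second it is the definition of $\xi$. Together with (B2), this proves the first assertion.

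Similarly, the pair on the right of (B1) is a morphism of solutions, by (U3) for $\bar m$ and for $n$. In (B3) and (B4), the first assertion and (U3) show that both sides end at the nested solution equipped with the cells $\mathbf{fix}$ of its successive stages. ∎

*Proof of Proposition II.7.* A cycle of $\langle f,g\rangle$ either lies in the second block, where it is a cycle of $g$, or meets the first block in a cycle of $k$. Thus $\langle k^\dagger,g^\dagger(k^\dagger)\rangle$ is a solution with value $\bot$ on all cycles. It equals $\langle f,g\rangle^\dagger$ by Lemma I.2, so $\mathbf{bek}$ is well typed. The same lemma shows that $\mathbf{unif}_m$ has source $\rho^*f^\dagger$ and target $g^\dagger h$.

Axiom (U3) says precisely that $\mathbf{unif}_m$ solves $\tilde\gamma$. Every cell in (B2)–(B4) is an identity. By Lemmas II.4 and I.2, it remains to check (U1), (U2) and (B1) on cycles.

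For (U1), degrees multiply. In (U2), $\tau$ is trivial and $g^\dagger\theta$ is trivial on cycles. In (B1), a cycle $C$ inside the second block has the same degree for $m$ and for $n$. If $C$ meets the first block, its intersection with that block has the same degree for $\bar m$ as $C$ has for $m$. This is because $\rho$ respects the blocks and all fibres of $C\to\rho C$ have the same size. ∎

### B. Proofs of Section III

*Proof of Lemma III.1.*

1. In (B3), make the last two blocks empty, or the first two. In either case the invertible cell $b$ in question satisfies $b\circ b=b$.
2. Apply (B1) to the strict maps $1\times{!}$ and ${!}\times1$, and use part 1. When $f$ does not mention $y$, the cell $a$ in $\mathbf{bek}[\lambda]$ is an identity.
3. The induced morphism $k_v\to k'_{v'}$ is $\bar m$ transported along $f(x,\lambda)$ and $f'(x,\lambda')$. The claim follows from (B1) and (U1). Instances are the case where $s,t,\gamma,\delta$ are identities.
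4. Apply (B1) to the 2-cell $\langle f,g\rangle(x,y,\lambda)$ to move the contribution of $\lambda$ past the elimination of $y$. The two composites become the two sides of (B3), followed by the same cell induced by $\lambda$ and $\mu$.
5. By part 4, we may assume that $y$ and $z$ are the only unknowns. Let the resolutions be $\mu:g^\dagger\Rightarrow v$ and $\lambda:l^\dagger\Rightarrow w$. Axioms (U1) and (U2) give $\mathbf{par}\circ(l(\mu,-))^\dagger=l^\dagger(\mu)\circ\mathbf{par}$. Hence the two composites are the two sides of (B4), followed by $\langle\mu,\lambda(\mu)\rangle$. ∎

*Proof of Lemma III.2.* Standard resolutions are stable under instances, by (U1) and (U3). Lemma III.1(5) therefore allows us to exchange two consecutive eliminations, unless the two equations are $y=z$ and $z=y$. By Lemma III.1(3) and (4), it suffices to treat this system alone, without parameters.

Let $\theta_y$ and $\theta_z$ be its two resolutions, indexed by the unknown eliminated last. Let $b\in\mathrm{Aut}(\bot)$ be the $y$-component of $\theta_z\circ\theta_y^{-1}$. By invariance under renaming, $b$ is the same for every ordered pair of unknowns of this sort forming a cycle. In particular, the $z$-component is $b^{-1}$.

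Consider now the system $x=y$, $y=z$, $z=x$. Its first two eliminations can always be exchanged. So its resolution $\Theta_w$ depends only on the unknown $w$ eliminated last. We compute three $x$-components.

- Eliminating $z$ first leaves the cycle on $x,y$. So $(\Theta_y\circ\Theta_x^{-1})_x=b$.
- Eliminating $x$ first replaces it by $y$ and leaves the cycle on $y,z$. So $(\Theta_z\circ\Theta_y^{-1})_x=b$.
- Eliminating $y$ first leaves the cycle on $x,z$. So $(\Theta_z\circ\Theta_x^{-1})_x=b$.

Hence $b\circ b=b$, so $b=\mathrm{id}$ and $\theta_y=\theta_z$.

Let $c:\bot\Rightarrow\bot$ be the cell $\mathbf{fix}$ of $x=x$. By Lemma II.4, $\theta_y$ transports the cell $\mathbf{fix}$ of the two-element cycle to $\langle c,\mathrm{id}\rangle$, whereas $\theta_z$ transports it to $\langle\mathrm{id},c\rangle$. Thus $c=\mathrm{id}$. Every standard resolution therefore transports $\mathbf{fix}$ to an identity, and the second assertion follows from Lemma II.4 by induction. ∎

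*Proof of Lemma III.3.* Equation (1) proves the first two cases, and reduces the third to $y\in C$. By (U1), $D$ respects composition of morphisms.

For the projection of a system onto one of its cycles, $D$ is an identity. To see this, eliminate the complement of the cycle first and apply Lemma III.1(2) and (4). We may therefore assume that $g'$ consists of $C$ and $g$ consists of $\rho C$.

Choose $x\in\rho C$. First eliminate the unknowns other than $x$ in $g$, and those outside $\rho^{-1}(x)$ in $g'$. These blocks have no cycles, so their transported cell $\mathbf{unif}_n$ is an identity by the first case. What remains is the diagonal from $x=x$ to a cycle of length $|C|/|\rho C|$. Lemma III.1(3) gives the third case.

Finally, factor the diagonal into the cycle of length $de$ through the cycle of length $e$. This gives $\omega_{de}=\omega_d\circ\omega_e$. ∎

*Proof of Lemma III.4.* Unfolding commutes with homomorphisms and with inclusions $S\subseteq S'$. By (U1), $\kappa_e$ is therefore independent of $S$, and

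$$\kappa_{e'}\circ\mathbf{unif}_m=\rho^*\kappa_e \tag{3}$$

for every homomorphism $m:e\to e'$ of reduced graphs. Lemma III.2 covers graphs with links.

A relabelling is itself a graph over the arrows of $\Sigma$, with labelled atoms $\bot$. Two relabellings presenting $\Phi$ both unfold into one finite set of labelled trees closed under non-atomic subtrees. Each unfolding gives a homomorphism between the sources and one between the targets, and these commute with the relabellings. So (U1) and (3) show that $[\![\Phi]\!]$ is well defined.

Two regular trees of the same shape can be presented on one graph, since their superposition is regular. Functoriality then follows from $(\varepsilon'\circ\varepsilon)^\dagger=\varepsilon'^\dagger\circ\varepsilon^\dagger$ and the multiplicativity of $\omega$. ∎

*Proof of Proposition III.5.*

1. For the elimination of a link, this is Lemma III.2 and the definition of $\kappa$. For a morphism of reduced graphs, factor it as a homomorphism and a relabelling, and use (3) and the definition of $[\![\Phi]\!]$.

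   A general graph morphism respects the division into links and other equations. Apply Lemma III.1(3) to the elimination of all links. By Lemma III.3, the transported cell $\mathbf{unif}_n$ is a relabelling of atoms, with the same labels in $\mathscr D$ and in $\mathscr R(\Sigma)$. Thus $\bar m$ is the same morphism of reduced graphs in both models. Each component of $\mathbf{unif}_m$ becomes a component of $\mathbf{unif}_{\bar m}$, a cell $\omega_q$, or the identity of a parameter. The claim follows.

2. Present the given 2-cell by a relabelling of reduced rooted graphs. Connect its source to the first rooted graph by eliminating the links of the latter and unfolding both into a common $e_S$. Do the same for its target. The connecting moves have identity values in $\mathscr R(\Sigma)$, since reduced graphs have no cycles in the sense of Section I.

3. By Lemmas II.4 and III.2, eliminating all links transports these components to identities. ∎

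*Proof of Proposition III.6.* We first show that a move on an argument induces a move on $G^\dagger$ or $GG'$, and that $j$ is natural for it.

- *A graph morphism in $G$, for $G^\dagger$.* Extend it by the identity on $A$, with $\eta$ relabelling the new links. Naturality of $j$ is the first component of (B1).
- *A link $y$ of $G$, for $G^\dagger$.* Eliminate the same link in $G^\dagger$. By Lemma III.1(4), eliminating $y$ and then the other unknowns of $e$ equals eliminating them all at once by the resolution given by the move.
- *A move in $G$, for $GG'$.* Take its instance along $r'$ and leave $e'$ unchanged. Lemma III.1(3) and (4) apply as in the preceding two cases.
- *A graph morphism in $G'$, for $GG'$.* Extend it by the identity on the unknowns of $e$, with square $e(\eta\times1)$. By (U1) and (U2), $\mathbf{par}$ transports the resulting $\mathbf{unif}_n$ to $e^\dagger\eta$. Apply Lemma III.1(3).
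- *A link of $G'$, for $GG'$.* Its equation mentions no unknown of $e$. By Lemma III.1(5), its elimination commutes with theirs.

These calculations also hold in $\mathscr R(\Sigma)$, where $j$ is an identity. By Proposition III.5(1) and (2), every 2-cell lying over a labelled tree is the value of a zigzag of moves. So horizontal composition and $(-)^\dagger$ preserve the relation of lying over, whatever presentations are chosen. Applied to identities, this proves independence of the presentations.

The rooted graphs $(GG')G''$ and $G(G'G'')$ coincide. By Lemma III.1(3) and (4), both comparisons with $|G|\,|G'|\,|G''|$ eliminate the unknowns of $G$ by $\mathbf{par}$ and then those of $G'$ by $\mathbf{par}$. Hence composition is associative.

Structural maps are presented by graphs without unknowns. By Lemma III.1(1), precomposing with one takes an instance, and postcomposing with one reindexes the components. This gives the unit laws and shows that products are computed componentwise. ∎

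*Proof of Proposition III.7.* The cells in question are natural by (U1)–(U3) and (B1), so we may replace the given 1-cells by presentations. By (U1), it suffices to treat $\mathbf{unif}$ for morphisms of the forms $(1,s,\gamma)$ and $(h,1,\mathrm{id})$.

**Uniformity.** Let $(1,s,\gamma):f\to g$, with $\gamma$ over $\Gamma$. Present the system $\tilde\Gamma$ of Definition II.6 by a relabelling $G''\Rightarrow G'$ of reduced rooted graphs. Then $G'=(e',r')$ presents $g$.

Present $f$ by $G=(e_S,r)$, with $S$ large enough to contain the unfoldings of the instance $G''(1\times s)$. Unfolding and relabelling give a single move from $(e_S,sr)$ to $G'(1\times s)$. Its value in $\mathscr R(\Sigma)$ is $\Gamma$, so its value in $\mathscr D$, followed by $\mathbf{par}$, is $\gamma$.

Together with $s$, this move is a graph morphism $m:\langle r,e_S\rangle\to\langle r',e'\rangle$, and the induced morphism $\bar m$ is $(1,s,\gamma)$. By (B1), the cells $j$ identify $\mathbf{unif}_{\bar m}$ with the first component of $\mathbf{unif}_m$, in both models. Proposition III.5(1) applies.

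**Parameters.** Present $f$ by $(e,r)$ with unknowns $x$, and $h$ by $(e',r')$ with unknowns $x'$. Both $(f(h\times1))^\dagger$ and $f^\dagger h$ are presented by the graph

$$x'=e'(x'),\qquad a=r(r'(x'),a,x),\qquad x=e(r'(x'),a,x),$$

with root $a$. By Lemma III.1(3) and (4), the comparison with $(f(h\times1))^\dagger$, followed by $\mathbf{par}_h$, eliminates $x$, $x'$, $a$ in this order. The comparison with $f^\dagger h$ eliminates $x$, $a$, $x'$. All these eliminations are by $\mathbf{par}$.

Since $e'$ does not mention $a$, the two agree by Lemma III.1(5). So $\mathbf{par}_h$ lies over the identity.

**Sharing a graph.** For the last two cases we need the following fact. If $f:P\times A\to A$ and $w:P\times A\to B$ are presented by $(e,r)$ and $(e,r_w)$, then $w\langle1,f^\dagger\rangle$ is presented by $(\langle r,e\rangle,r_w)$, through the comparison $r_w(\mathbf{bek}_{r,e})$.

By definition, this composite is presented by the graph

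$$a=r(a,x),\qquad x=e(a,x),\qquad x_2=e(a,x_2),$$

with root $r_w(a,x_2)$. Its comparison eliminates $x_2$ and then $x$. By Lemma III.1(2) and (4), this equals eliminating $(x,x_2)$ by the resolution $\lambda$ whose components are $\mathbf{unif}$ for the two projections onto $e$.

For the diagonal $n$ from $e$ into its two copies, (U1) gives $\lambda\circ\mathbf{unif}_n=\mathrm{id}$. By Lemma III.1(3), the move that merges $x_2$ with $x$ therefore turns the comparison into $r_w(\mathbf{bek}_{r,e})$. The same calculation in $\mathscr R(\Sigma)$ shows that this move has identity value there. This proves the fact.

**The cell $\mathbf{fix}$.** Taking $w=f$, we see that $f^\dagger$ and $f\langle1,f^\dagger\rangle$ are presented on $\langle r,e\rangle$, with roots $a$ and $r$. By (B2), $\mathbf{fix}_f$ corresponds to the components of $\mathbf{fix}_{\langle r,e\rangle}$ at the links $a=r$. These lie over identities by Proposition III.5(3).

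**The cell $\mathbf{bek}$.** Present $f$ and $g$ on one graph $e$, with roots $r_f$ and $r_g$. Let $E=\langle r_f,r_g,e\rangle$, with unknowns $a,b,x$. Then $\langle f,g\rangle^\dagger$ is presented by $E$ with root $(a,b)$, through the elimination of $x$.

By sharing, $g^\dagger$ and $k$ are both presented on $\langle r_g,e\rangle$, through $\mathbf{bek}_{r_g,e}$. By sharing again, $\langle k^\dagger,g^\dagger(k^\dagger)\rangle$ is presented by $E$ with root $(a,b)$, through the elimination of $(b,x)$ by $\mathbf{bek}_{r_g,e}$.

By (B3), this second comparison is the first followed by $\mathbf{bek}_{f,g}$. So $\mathbf{bek}_{f,g}$ lies over the identity. ∎

### C. Proofs of Section V

*Proof of Proposition V.5.* We begin with two facts that hold under every interpretation.

First, $\alpha_v$ and $\beta_w$ commute whenever $v\neq w$. Since words act by group homomorphisms, we may remove the longest common prefix of $v$ and $w$. After conjugation by $\mathbf{fix}$, the two cells then act on different arguments of $a$.

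Second, writing $F=H_u^\dagger$, axiom (U3) gives

$$\mathbf{fix}_K\circ\mathbf{unif}=b\big(d,\ \mathbf{unif}\circ F\theta_{u_1},\dots,\mathbf{unif}\circ F\theta_{u_N}\big)\circ(\mathbf{fix}_{H_u})_d .$$

Since $\mathbf{fix}_{H_u}$ is a natural transformation $F\Rightarrow H_u(F)$, it follows that

$$\mathbf{fix}_K\circ U(\varphi)\circ\mathbf{fix}_K^{-1}=b\big(\varphi,U(u_1\cdot\varphi),\dots,U(u_N\cdot\varphi)\big). \tag{4}$$

The same holds for $V$ with the words $v_i$.

Call a pair of words *reachable* if it has the form $(u_{i_k}\cdots u_{i_1}u_0,\ v_{i_k}\cdots v_{i_1}v_0)$.

Suppose that there is no match, and fix an interpretation. The object $K^\dagger$ is the colimit of the initial chain, with injections $\iota_k:K^k(0)\to K^\dagger$ satisfying $\iota_{k+1}=\mathbf{fix}_K^{-1}\circ K(\iota_k)$. We show by induction on $k$ that

$$U(\alpha_u)\circ V(\beta_v)\circ\iota_k=V(\beta_v)\circ U(\alpha_u)\circ\iota_k$$

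for every reachable pair $(u,v)$. For $k=0$, the domain is initial. For $k+1$, equation (4) lets us compare the arguments of $b$ separately. The first arguments agree because $u\neq v$. The others agree by the induction hypothesis for the pairs $(u_iu,v_iv)$. The universal property of the colimit now gives the required commutation.

Suppose instead that some pair $(w,w)$ is reachable. Interpret $A$ as $\mathbf{Set}$, the symbols $a$ and $b$ as coproducts, and $\alpha,\beta$ as two noncommuting permutations of a three-element set $c$. Coproduct functors on $\mathbf{Set}$ are faithful, so $\alpha_w$ and $\beta_w$ do not commute.

By (4) and faithfulness, if $U(\alpha_u)$ commutes with $V(\beta_v)$, then $\alpha_u$ commutes with $\beta_v$, and each $U(\alpha_{u_iu})$ commutes with $V(\beta_{v_iv})$. Commutation of $U(\alpha_{u_0})$ and $V(\beta_{v_0})$ would therefore propagate to the pair $(w,w)$, which is a contradiction. ∎
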